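\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\na{\nabla}
\newcommand\M{\mathcal M}
\newcommand\PP{\mathcal P}
\newcommand\KK{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\HH{\mathcal H^{N-1}}
\newcommand\X[1]{\chi_{\{#1\}}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\phi\varphi

\title[Stratification by direct comparison]{Stratification of two-phase free boundary points by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

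\begin{abstract}
We give a short proof of the theorem of Dipierro and Karakhanyan on local minimizers of
$$\int_\Omega|\na u|^p+\lambda_+^p\X{u>0}+\lambda_-^p\X{u\le0},\qquad 1<p<\infty,\quad \lambda_+>\lambda_->0.$$
A minimizer grows at most linearly at free boundary points, and its free boundary is $C^{1,\alpha}$ wherever it lies in a thin slab. The Lipschitz estimate and the $\HH$-almost everywhere regularity of the free boundary follow. No result on free boundaries is assumed. The proof uses neither viscosity solutions nor a Harnack inequality at the free boundary. It rests on one integral comparison inequality and one improvement of flatness, valid for all slopes of the two phases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with local minimizers of the two-phase functional
\begin{equation}\label{J}
J(u):=\int_\Omega|\na u|^p+\lambda_+^p\X{u>0}+\lambda_-^p\X{u\le0},
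\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $1<p<\infty$, and
$$\Lambda:=\lambda_+^p-\lambda_-^p>0.$$

For $p=2$ the problem comes from the theory of jets of two fluids, and Alt, Caffarelli and Friedman \cite{ACF} proved that minimizers are Lipschitz by means of their monotonicity formula. Nonnegative minimizers were treated in \cite{AC} for $p=2$ and in \cite{DP} for all $p$. The two-phase problem with $p\ne2$, where that formula is not available, was settled by Dipierro and Karakhanyan \cite{DK}. They proved that at each free boundary point either $u$ has linear growth, or the free boundary is flat at some scale and therefore $C^{1,\alpha}$. From this they deduced Lipschitz continuity and partial regularity.

The difficult part is the regularity of flat free boundaries. In \cite{DK} minimizers are shown to be viscosity solutions, and the conclusion is then drawn from two papers of Lewis and Nystr\"om \cite{LN1,LN2}. These extend the theory of Caffarelli \cite{C1,C2} by means of boundary Harnack inequalities for $p$-harmonic functions. A later route is the flatness theorem of Ferrari and Lederman \cite{FL1}, which follows the scheme of De Silva \cite{D} and De Silva, Ferrari and Salsa \cite{DFS}; see also \cite{FL2}. That scheme needs a partial Harnack inequality, a linearized problem in the viscosity sense and an improvement of flatness. Each is needed twice, according to whether the negative phase is degenerate, and a further argument passes from one regime to the other.

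Partial Harnack inequalities are also the basis of \cite{BF,CHW}, where both phases are penalized and hence non-degenerate. There are variational linearizations as well. The one of Andersson, Shahgholian and Weiss \cite{ASW} allows a vanishing negative slope, and concerns $p=2$. The one of Ara\'ujo and Teixeira \cite{AT} concerns an energy without volume term, and uses a previously established Lipschitz bound and two slopes bounded away from zero.

Our aim is to prove the three main theorems of \cite{DK} from the classical interior estimates alone. The simplification is twofold. First, we compare a minimizer directly with barriers made from two Poisson integrals of its own deviation from a two-plane solution. This requires compactness only away from the free boundary, so the Harnack inequalities and the viscosity theory disappear. Second, we measure flatness by the plain uniform distance to two-plane solutions. This distance decays at a rate independent of both slopes, so a single iteration covers a degenerate negative phase, a non-degenerate one, and the large slopes met in the Lipschitz estimate. Minimality is used throughout, and we do not recover the results on viscosity solutions quoted above.

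Several ideas are borrowed. The iteration, the linear transmission problem with its solution by reflection, and the fact that a small negative phase is negligible in the free boundary condition come from \cite{D,DFS}. Lemma \ref{lem:cal} is a calibration argument of classical type. Its planar case appears in \cite{ASW,AT}, and comparison of almost minimizers with smooth sub- and supersolutions appears in \cite{DS2}. We deduce linear growth from the flatness theorem by the dichotomy of De Silva and Savin \cite{DS1}, and the measure estimates follow the pattern of \cite{AC,DK}.

\section*{Basic Notations}
\begin{tabbing}
$B_r(z),\ B_r$\hspace{1.5cm}\= open balls of radius $r$ centered at $z$ and at $0$,\\
$x=(x',x_N)$\> a point of $\R^{N-1}\times\R$,\\
$\Pi$\> the hyperplane $\{x_N=0\}$,\\
$t^\pm$\> $\max\{\pm t,0\}$,\\
$\Gamma=\Gamma(u)$\> the free boundary $\partial\{u>0\}$, relative to the domain of $u$,\\
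$\Delta_pu$\> $\operatorname{div}(|\na u|^{p-2}\na u)$,\\
$\LL$\> $\Delta+(p-2)\partial_{NN}$, the linearization of $\Delta_p$ at $x_N$,\\
universal\> depending only on $N$ and $p$,\\
$C,\ c$\> positive constants, universal unless otherwise stated.
\end{tabbing}

\section{Main Results}

\subsection{Setup}
A \emph{local minimizer} is a function $u\in W^{1,p}_{\rm loc}(\Omega)$ that minimizes the functional in every ball $B\Subset\Omega$ within $u+W_0^{1,p}(B)$. Following \cite{DK}, the flatness of $\Gamma$ at $x_0\in\Gamma$ is measured by
$$h(x_0,r):=\inf_{|\nu|=1}\ \sup_{x\in\Gamma\cap B_r(x_0)}|(x-x_0)\cdot\nu|.$$

\begin{AAA}
Let $u$ be a bounded local minimizer of \eqref{J}, let $D\Subset\Omega$ be a subdomain, and let $d:=\dist(D,\partial\Omega)$. There are a universal $\alpha\in(0,1)$ and constants $h_0,L>0$, depending only on $N,p,\Lambda,\sup_\Omega|u|$ and $d$, such that for every $x_0\in\Gamma\cap D$:
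\begin{itemize}
\item[(i)] $\sup_{B_r(x_0)}|u|\le Lr$ for all $0<r\le d$;
\item[(ii)] if $h(x_0,r)<h_0r$ for some $r\in(0,1]$, then $\Gamma$ is a $C^{1,\alpha}$ hypersurface near $x_0$.
\end{itemize}
\end{AAA}

This contains \cite[Theorem A]{DK}, where (i) is asserted for points that are flat at no dyadic scale, and (ii) under the assumption $h(x_0,2^{-k})<h_02^{-k-1}$ for some $k\in\mathbb N$. As in that paper, let $\mathscr N$ be the set of \emph{non-flat} points, namely those $z\in\Gamma$ with $h(z,2^{-k})\ge h_02^{-k-1}$ whenever $k\in\mathbb N$ and $2^{-k}<\dist(z,\partial\Omega)$.

\begin{BBB}
In the setting of Theorem A,
$$\HH(\Gamma\cap D)<\infty,\qquad \HH\big((\Gamma\setminus\partial_{\rm red}\{u>0\})\cap D\big)=0,\qquad\HH(\mathscr N\cap D)=0.$$
\end{BBB}

\begin{CCC}
In the setting of Theorem A, $|u(x)-u(y)|\le CL|x-y|$ for all $x,y\in D$.
\end{CCC}

\subsection{Strategy of the proofs}
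The main step is to improve an estimate $|u-(x_N^+-b\,x_N^-)|\le\e$, with $0\le b\le1$, in a smaller ball. Interior estimates make the error, divided by $\e$, compact on $\partial B_1$ away from the equator. Near the equator we only know that it is bounded. This is enough, because a thin band has small harmonic measure. We solve the linearized problem with these boundary values, raised or lowered on the band, and obtain barriers that determine $u$ in $B_{1/2}$ up to $o(\e)$.

If $b$ is small, the equation cannot be linearized in the negative phase, but there is no need to do so. A change of order $\e$ in $b$ changes $b^p$ by $o(\e)$, since $p>1$. So the positive phase does not feel it, and $u^-$ is improved by an odd reflection.

\subsection{Structure of the paper}
Section \ref{sec:tec} lists the classical results we use and some elementary consequences. Section \ref{sec:comp} contains the comparison inequality, and Section \ref{sec:flat} the improvement of flatness. Theorems A, B and C are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. The appendix proves a standard estimate for $p$-harmonic functions.

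\section{Technicalities}\label{sec:tec}

\subsection{The volume term and scaling}
For $\lambda\ge0$, let $\M_\lambda(\Omega)$ be the set of local minimizers of
$$J_\lambda(u;B):=\int_B|\na u|^p+(p-1)\lambda\X{u>0}.$$
The local minimizers of \eqref{J} correspond to $\lambda=\Lambda/(p-1)$, and $\M_0$ consists of the $p$-harmonic functions. If $u\in\M_\lambda$ and $r,t>0$, then $u(z+r\,\cdot)/t\in\M_{\lambda(r/t)^p}$.

\subsection{Classical results}
In every ball compactly contained in its domain, $u\in\M_\lambda$ is a quasi-minimum of $\int(1+|\na w|^p)$ with constant $1+(p-1)\lambda$. By the theorem of Giaquinta and Giusti (\cite{GG}, or \cite[Chapters 6 and 7]{G}), $u$ is continuous, and if $u\in\M_\lambda(B_R)$ and $r<R$, then
\begin{equation}\label{holder}
\|u\|_{C^\theta(B_r)}+\|\na u\|_{L^p(B_r)}\le C.
\end{equation}
Here $\theta\in(0,1)$ and $C$ depend only on $N,p,r,R$ and on upper bounds for $\lambda$ and $\sup_{B_R}|u|$.

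For $p$-harmonic functions we use the comparison principle, the strong maximum principle, stability under locally uniform limits, and the solvability of the Dirichlet problem in balls and half-balls \cite{HKM}, as well as odd reflection across a hyperplane. We also use the interior estimate \cite{DiB,Le}: there is a universal $\gamma\in(0,1)$ such that, if $\Delta_pg=0$ in $B_R$ and $r<R$, then
\begin{equation}\label{C1g}
\|g\|_{C^{1,\gamma}(B_r)}\le C(N,p,r,R)\,\|g\|_{L^\infty(B_R)}.
\end{equation}
It is well known that an affine function may be subtracted. The short proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:aff}
If $\Delta_pg=0$ in $B_R$, $\ell$ is affine and $r<R$, then
$$\|g-\ell\|_{C^{1,\gamma}(B_r)}\le C(N,p,r,R)\,\|g-\ell\|_{L^\infty(B_R)}.$$
\end{lemma}

\subsection{Basic properties of local minimizers}

\begin{lemma}\label{lem:basic}
A function $u\in\M_\lambda(\Omega)$ is $p$-harmonic in every open set where $u>0$ a.e., and in every open set where $u\le0$. In particular it is $p$-harmonic in $\Omega\setminus\Gamma$. Both $\{u>0\}$ and $\{u\le0\}$ have positive measure in every neighborhood of a point of $\Gamma$.
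\end{lemma}

\begin{proof}
In a ball inside such an open set, $p$-harmonic replacement does not increase the volume term, so $u$ equals its replacement. Let $z\in\Gamma$. The open set $\{u>0\}$ meets every neighborhood of $z$. If $u>0$ a.e.\ near $z$, then $u(z)=0$ contradicts the strong maximum principle.
\end{proof}

\begin{lemma}\label{lem:cpt}
Let $u_k\in\M_{\lambda_k}(B_1)$ be uniformly bounded, with $\lambda_k\to\lambda$. Then a subsequence converges locally uniformly and in $W^{1,p}_{\rm loc}$ to some $u\in\M_\lambda(B_1)$. If $\lambda>0$, then also $\X{u_k>0}\to\X{u>0}$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
By \eqref{holder} we may assume that $u_k\to u$ locally uniformly and weakly in $W^{1,p}_{\rm loc}$, and that $|\na u_k|^pdx$ converges weakly to a Radon measure $m$. Take $s<1$ with $m(\partial B_s)=0$, and $w\in u+W_0^{1,p}(B_s)$, extended by $u$. Let $s<t<1$ and let $\eta\in C_c^\infty(B_t;[0,1])$ equal $1$ in $B_s$. Comparing $u_k$ with $\eta w+(1-\eta)u_k$ gives
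$$J_{\lambda_k}(u_k;B_s)\le J_{\lambda_k}(w;B_s)+C\int_{B_t\setminus B_s}\lambda_k+|\na u|^p+|\na u_k|^p+|\na\eta|^p|u-u_k|^p.$$
Letting $k\to\infty$ and then $t\downarrow s$, we get $\limsup J_{\lambda_k}(u_k;B_s)\le J_\lambda(w;B_s)$.

Both terms of the energy are lower semicontinuous, the second because $\X{u>0}\le\liminf\X{u_k>0}$. Hence $u\in\M_\lambda(B_1)$. The choice $w=u$ shows that each term converges, which gives the two strong convergences.
\end{proof}

\section{Comparison with barriers}\label{sec:comp}

Let $u\in\M_\lambda(\Omega)$ and let $B\Subset\Omega$ be a ball. Take $\phi,\omega\in C^1(\overline B)$ with $\omega\ge0$, put $\psi:=\omega\phi$, and assume that the fields $X:=|\na\phi|^{p-2}\na\phi$ and $Y:=|\na\psi|^{p-2}\na\psi$ are Lipschitz. We set
$$\Psi:=\phi^+-\psi^-,\qquad G:=|\na\phi|^p-|\na\psi|^p-\lambda.$$
Thus the barrier $\Psi$ equals $\phi$ where $\phi>0$, and equals $\psi\le0$ elsewhere.

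\begin{lemma}\label{lem:cal}
Suppose that $u\le\Psi$ on $\partial B$ and $A:=B\cap\{u>\Psi\}$, or that $u\ge\Psi$ on $\partial B$ and $A:=B\cap\{u<\Psi\}$. Then
\begin{equation}\label{cal}
\int_A(u^+-\phi^+)\,\Delta_p\phi+(\psi^--u^-)\,\Delta_p\psi+\frac{p-1}p\big(\X{u>0}-\X{\phi>0}\big)\,G\ \ge\ 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in W^{1,p}(B)$. Apply Young's inequality $|\xi|^p\ge p|\zeta|^{p-2}\zeta\cdot\xi-(p-1)|\zeta|^p$ with $\xi=\na w$, taking $\zeta=\na\phi$ on $\{w>0\}$ and $\zeta=\na\psi$ on $\{w\le0\}$. Almost everywhere,
$$|\na w|^p+(p-1)\lambda\X{w>0}\ \ge\ I(w):=pX\cdot\na w^+-pY\cdot\na w^--(p-1)\big(G\X{w>0}+|\na\psi|^p\big),$$
with equality for $w=\Psi$. Now let $w=\Psi$ in $A$ and $w=u$ elsewhere. By minimality,
$$0\ge J_\lambda(u;A)-J_\lambda(\Psi;A)\ge\int_AI(u)-I(\Psi)=\int_BI(u)-I(w).$$
Since $u^\pm-w^\pm\in W_0^{1,p}(B)$, an integration by parts gives \eqref{cal}.
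\end{proof}

\begin{corollary}[Comparison]\label{cor:comp}
\
\begin{itemize}
\item[(a)] Suppose that $\Delta_p\phi<0$ in $B$, that $\Delta_p\psi<0$ in $B$ or $\psi\equiv0$, and that $G\le0$ on $\{\phi\le0<u\}$. If $u\le\Psi$ on $\partial B$, then $u\le\Psi$ in $B$.
\item[(b)] Suppose that $\Delta_p\phi>0$ and $\Delta_p\psi>0$ in $B$, and that $G\ge0$ on $\{u\le0<\phi\}$. If $u\ge\Psi$ on $\partial B$, then $u\ge\Psi$ in $B$.
\end{itemize}
\end{corollary}

\begin{proof}
On $A$, the three differences in \eqref{cal} are nonnegative in case (a) and nonpositive in case (b). The first two add up to $u-\Psi\ne0$, and in case (a) the second vanishes if $\psi\equiv0$. So the integrand is negative on the open set $A$, which must be empty.
\end{proof}

\begin{corollary}[Non-degeneracy]\label{cor:nd}
There is a universal $c_0>0$ such that, if $B_r(z)\Subset\Omega$ and $u\le c_0\lambda^{1/p}r$ in $B_r(z)$, then $u\le0$ in $B_{r/2}(z)$.
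\end{corollary}

\begin{proof}
We may assume $\lambda>0$ and, by scaling, that $B_r(z)=B_1$, $u\le1$ and $\lambda=c_0^{-p}$. Take $\psi\equiv0$, and let $\phi$ be the radial function that vanishes on $\partial B_{1/2}$ and has $X=mx/\max\{|x|,1/2\}^N$. The universal constant $m>0$ is chosen so that $\phi=1$ on $\partial B_1$. Then $\Delta_p\phi=2^NNm\,\chi_{B_{1/2}}$.

Let $A=B_1\cap\{u>\phi^+\}$. The integrand in \eqref{cal} vanishes a.e.\ on $A\setminus B_{1/2}$. On $A\cap B_{1/2}=\{u>0\}\cap B_{1/2}$ it is at most $C-\frac{p-1}pc_0^{-p}$. If $c_0$ is small, the latter set is therefore empty.
\end{proof}

For $\lambda,L>0$ we define
$$\KK(\lambda,L):=\{u\in\M_\lambda(B_1):\ |u|\le L,\ 0\in\Gamma(u)\}.$$
Its members satisfy $u(0)=0$ and $\sup_{B_r}u\ge c_0\lambda^{1/p}r$ for $r<1$, and these properties pass to locally uniform limits. Hence
\begin{equation}\label{Kcpt}
\text{$\KK(\lambda,L)$ is sequentially compact for the convergence of Lemma \ref{lem:cpt}.}
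\end{equation}

\section{Improvement of flatness}\label{sec:flat}

Let $\PP_\lambda$ be the family of \emph{two-plane solutions}
$$P(x)=a\,(x\cdot\nu)^+-b\,(x\cdot\nu)^-,\qquad|\nu|=1,\quad a>0,\quad b\ge0,\quad a^p-b^p=\lambda.$$
For $\e>0$, we say that $u$ is \emph{$\e$-close to $P$ in $B_r$} if $|u-P|\le\e ar$ in $B_r$. By scaling and rotation we can always arrange that $a=r=1$ and $\nu=e_N$. Then $b\in[0,1]$ and $\lambda=1-b^p$. The main result of this section is the following.

\begin{theorem}\label{th:flat}
There are universal $\bar\e\in(0,1/2)$ and $\alpha\in(0,1)$ with the following property. Let $u\in\M_\lambda(B_r)$, with $0\in\Gamma$, be $\bar\e$-close to $P\in\PP_\lambda$ in $B_r$. Then $|u(x)|\le Ca|x|$ in $B_r$, and $\Gamma$ is a $C^{1,\alpha}$ graph in $B_{r/20}$.
\end{theorem}

We first locate the free boundary.

\begin{lemma}\label{lem:slab}
There is a universal $K$ such that, if $u\in\M_\lambda(B_r)$ is $\e$-close to $P\in\PP_\lambda$ in $B_r$, then in $B_{r/2}$ we have $u>0$ where $x\cdot\nu\ge K\e r$, and $u\le0$ where $x\cdot\nu\le-K\e r$.
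\end{lemma}

\begin{proof}
Normalize as above and let $K:=\max\{2,2/c_0\}$. The first assertion is clear, and so is the second if $b\ge1/2$. If $b<1/2$, then $\lambda^{1/p}\ge1/2$. For $x\in B_{1/2}$ with $x_N\le-K\e$ we have $u\le\e\le c_0\lambda^{1/p}K\e$ in $B_{K\e}(x)\Subset B_1$, and Corollary \ref{cor:nd} gives $u(x)\le0$.
\end{proof}

\begin{prop}\label{prop:imp}
There are universal $\e_0>0$ and $\rho\in(0,1/16)$ with the following property. Let $u\in\M_\lambda(B_r)$, $0\in\Gamma$ and $P\in\PP_\lambda$. If $|u-P|\le\e r$ in $B_r$ and $0<\e\le\e_0a$, then there is $P'\in\PP_\lambda$ such that $|u-P'|\le\frac12\e\rho r$ in $B_{\rho r}$.
\end{prop}

\begin{proof}
Consider a sequence $u_k\in\M_{\lambda_k}(B_8)$, with $\lambda_k=1-b_k^p$ and $b_k\in[0,1]$, such that
$$0\in\Gamma(u_k),\qquad|u_k-(x_N^+-b_kx_N^-)|\le\e_k\ \text{ in }B_8,\qquad0<\e_k\to0.$$
We shall find, along a subsequence, $P_k'\in\PP_{\lambda_k}$ with
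\begin{equation}\label{goal}
|u_k-P_k'|\le C_1\e_k|x|^{1+\gamma}+o(\e_k)\quad\text{uniformly in }B_{1/2},
\end{equation}
where $C_1$ is universal. Once $\rho$ is fixed so that $C_1(8\rho)^{1+\gamma}\le\rho/4$, the existence of $\e_0$ follows by scaling and contradiction.

We may assume that $b_k\to\beta\in[0,1]$. We drop the index $k$ from $u,b,\lambda,\e$, and always take $k$ large. Put $\delta:=K\e$. By Lemma \ref{lem:slab},
\begin{equation}\label{slab}
u>0\ \text{ in }B_4\cap\{x_N\ge\delta\},\qquad u\le0\ \text{ in }B_4\cap\{x_N\le-\delta\}.
\end{equation}
In particular $u$ is $p$-harmonic in $B_4\cap\{|x_N|>\delta\}$.

\medskip\noindent
\textbf{Step 1: the negative phase when $\beta=0$.} We claim that in this case there are a universal $M>0$ and numbers $b'=b'_k\ge0$, with $|b'-b|\le M\e$, such that in $\overline{B_1}$
\begin{gather}
(b-M\e)^+(x_N+\delta)^-\le u^-\le(b+M\e)(x_N-\delta)^-,\label{trap}\\
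|u^--b'x_N^-|\le C\e|x|^{1+\gamma}+o(\e).\label{neg0}
\end{gather}

Write $Q_R^t:=B_R(te_N)\cap\{x_N<t\}$. Let $R\in\{2,3\}$, and let $g$ be $p$-harmonic in $Q_R^t$ with continuous boundary values that vanish on the flat face and differ from $b(t-x_N)$ by at most $(K+2)\e$. The comparison principle, odd reflection and Lemma \ref{lem:aff} give
\begin{equation}\label{half}
\|g-b(t-x_N)\|_{C^{1,\gamma}(Q^t_{R-1/4})}\le M\e,
\end{equation}
with $M$ universal. We use this twice.

First, let $g$ have boundary values $u^-$ on $\partial Q_3^\delta$. Then $g\ge0$, and comparison in $\{u<0\}$ gives $u^-\le g$. So \eqref{half} yields the upper bound of \eqref{trap} in $B_{5/2}$. In particular
\begin{equation}\label{small}
u^-\le\eta:=2\delta(b+M\e)=o(\e)\quad\text{in }B_{5/2}\cap\{x_N\ge-\delta\}.
\end{equation}

Second, let $g\ge0$ have boundary values $(u^--\eta)^+$ on $\partial Q_2^{-\delta}$. Since $u^-$ is $p$-harmonic in this half-ball, $u^--\eta\le g\le u^-$ there. Now \eqref{half} gives the lower bound of \eqref{trap}. With $b':=-\partial_Ng(-\delta e_N)\ge0$, it also gives \eqref{neg0} for $x_N\le-\delta$, because $b'\delta=o(\e)$. For $x_N\ge-\delta$, \eqref{neg0} follows from \eqref{small}.

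\medskip\noindent
\textbf{Step 2: the linearized problem.} From now on $\beta\in[0,1]$ is arbitrary. In $B_4$ set
$$v_k:=\frac{u-x_N}{\e}\ \text{ on }\{u>0\},\qquad v_k:=\frac{u-bx_N}{\e}\ \text{ on }\{u\le0\}.$$
By \eqref{slab}, $|v_k|\le K+1$. By Lemma \ref{lem:aff}, a subsequence converges in $C^1_{\rm loc}(B_4\setminus\Pi)$ to a function $v$ with $|v|\le1$. Linearizing the weak form of $\Delta_pu=0$, we see that $\LL v=0$ above $\Pi$, and also below $\Pi$ if $\beta>0$. So $v$ is smooth in these regions.

On $\partial B_1\setminus\Pi$ define $S_0$, even in $x_N$, and $T_0$, odd in $x_N$, by
$$S_0(x):=\frac{v(x)+\beta^{p-1}v(x',-x_N)}{1+\beta^p},\qquad T_0(x):=\frac{\beta v(x)-v(x',-x_N)}{1+\beta^p}\qquad(x_N>0).$$
They are bounded by $2$, and
\begin{equation}\label{ST}
S_0+\beta^{p-1}T_0=v\ \text{ for }x_N>0,\qquad\beta S_0+T_0=v\ \text{ for }x_N<0.
\end{equation}
A stretching of $x_N$ turns $\LL$ into the Laplacian and $B_1$ into an ellipsoid. Hence $\LL$ has a Poisson kernel in $B_1$, which is bounded on $B_{1/2}\times\partial B_1$. Let $S$ and $T$ be the Poisson integrals of $S_0$ and $T_0$, and put
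$$V:=S+\beta^{p-1}T,\qquad W:=\beta S+T.$$
In the next step we prove that, uniformly in $B_{1/2}$,
\begin{gather}
\big(x_N+\e V-o(\e)\big)^+\le u^+\le\big(x_N+\e V+o(\e)\big)^+,\label{pos}\\
u^-=(bx_N+\e W)^-+o(\e)\qquad\text{if }\beta>0.\label{neg}
\end{gather}

\medskip\noindent
\textbf{Step 3: barriers.} Fix $\sigma\in(0,1)$. Let $\zeta=\zeta(x_N)\in[0,1]$ be smooth and even, equal to $1$ for $|x_N|\le\sigma/2$ and to $0$ for $|x_N|\ge\sigma$. Put $\kappa:=(K+1)/\beta$ if $\beta>0$, and $\kappa:=K+1$ if $\beta=0$.

Let $S_\sigma$ be the Poisson integral of $(1-\zeta)S_0+\kappa\zeta$. Let $T_\sigma$ be the Poisson integral of $(1-\zeta)T_0$ if $\beta>0$, and $T_\sigma:=-2Mx_N$ if $\beta=0$. The data are smooth, so $S_\sigma$ and $T_\sigma$ are smooth in $\overline{B_1}$. They are respectively even and odd in $x_N$. Define
\begin{equation}\label{VW}
V_\sigma:=S_\sigma+\beta^{p-1}T_\sigma+\sigma(3-|x|^2-x_N),\qquad W_\sigma:=\beta S_\sigma+T_\sigma+\beta\sigma(3-|x|^2).
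\end{equation}
Then $\LL V_\sigma=-2\sigma(N+p-2)<0$ and $\LL W_\sigma=\beta\LL V_\sigma$, while
\begin{equation}\label{trans}
W_\sigma=\beta V_\sigma,\qquad\partial_NV_\sigma-\beta^{p-1}\partial_NW_\sigma=-\sigma\qquad\text{on }\Pi.
\end{equation}
In particular $q:=(W_\sigma-\beta V_\sigma)/x_N$ is smooth in $\overline{B_1}$. We apply Corollary \ref{cor:comp}(a) in $B_1$ to
$$\phi:=x_N+\e V_\sigma,\qquad\omega:=(b+\e q)^+,\qquad\psi:=\omega\phi.$$
Here $k\to\infty$ with $\sigma$ fixed.

\smallskip
\emph{The equations.} We have $\Delta_p\phi=\e\LL V_\sigma+o(\e)<0$. If $\beta>0$, then $\omega>0$ and
\begin{equation}\label{psi}
\psi=bx_N+\e W_\sigma+o(\e)\quad\text{in }C^2(\overline{B_1}),
\end{equation}
so that $\Delta_p\psi=\e\beta^{p-2}\LL W_\sigma+o(\e)<0$. If $\beta=0$, then $\omega=(b-2M\e)^+$ is constant, so either $\psi\equiv0$ or $\Delta_p\psi=\omega^{p-1}\Delta_p\phi<0$.

\smallskip
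\emph{The free boundary condition.} We have
$$|\na\phi|^p=1+p\e\,\partial_NV_\sigma+o(\e),\qquad|\na\psi|^p=b^p+p\e\beta^{p-1}\partial_NW_\sigma+o(\e).$$
For $\beta>0$ the second formula follows from \eqref{psi}. For $\beta=0$ it holds because $|\na\psi|=b+O(\e)$, $b\to0$ and $p>1$. On $\{\phi\le0<u\}$ we have $x_N=O(\e)$, by \eqref{slab}. Since $\lambda=1-b^p$, \eqref{trans} gives $G=-p\sigma\e+o(\e)<0$ there.

\smallskip
\emph{The boundary values.} On $\partial B_1$ we have $(1-\zeta)(v_k-v)\to0$ uniformly, and $|v_k|\le K+1$. At points of $\partial B_1$ where $u>0$, either $\zeta=1$ or $x_N>\sigma/2$. So \eqref{ST} gives
$$V_\sigma\ge(1-\zeta)v+(K+1)\zeta+\sigma\ge v_k,$$
and hence $0<u\le\phi=\Psi$.

At points of $\partial B_1$ where $u\le0$, either $\zeta=1$ or $x_N<-\sigma/2$, and it suffices to show that $\psi^-\le u^-$. If $\beta>0$, this follows from \eqref{psi} and
$$W_\sigma=(1-\zeta)v+(K+1)\zeta+2\beta\sigma\ge v_k+\beta\sigma.$$
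If $\beta=0$, we may assume $\omega=b-2M\e>0$, and by \eqref{trap} it suffices to check that
$$(b-2M\e)\,\phi^-\le(b-M\e)(x_N+\delta)^-.$$
Where $\zeta=1$ this holds because $\phi\ge x_N+\delta$. Where $x_N<-\sigma/2$, the right side exceeds the left by $M\e|x_N|+o(\e)>0$.

\smallskip
Thus $u\le\Psi$ in $B_1$, that is, $u^+\le\phi^+$ and $u^-\ge\psi^-$.

For the lower barrier, change the signs of $\kappa$, of $M$, and of the last term in each formula of \eqref{VW}. Now $\omega>0$ in both cases, and the same computations give $\Delta_p\phi>0$, $\Delta_p\psi>0$, and $G>0$ on $\{u\le0<\phi\}$. On $\partial B_1$ they give $\phi\le u$ where $u>0$, and $\psi\le u$ where $u\le0$. For $\beta=0$ the last inequality is
$$(b+2M\e)\,\phi\le(b+M\e)(x_N-\delta)\le u,$$
by the upper bound in \eqref{trap}. Hence $\Psi\le u$ on $\partial B_1$, and Corollary \ref{cor:comp}(b) gives $u^+\ge\phi^+$ and $u^-\le\psi^-$ in $B_1$.

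Finally, $\zeta$ is supported in a band of $\partial B_1$ whose area tends to zero with $\sigma$. For both barriers, therefore, $V_\sigma\to V$ uniformly in $B_{1/2}$ as $\sigma\to0$, and likewise $W_\sigma\to W$ if $\beta>0$. This proves \eqref{pos} and \eqref{neg}.

\medskip\noindent
\textbf{Step 4: the new two-plane solution.} By \eqref{pos}, $V(0)>0$ would give $u(0)>0$, and $V(0)<0$ would give $u\le0$ near $0$. Since $0\in\Gamma$, we have $S(0)=V(0)=0$. Put $\xi:=\na S(0)$ and $s:=\partial_NT(0)$, and note that $\xi_N=0$. By parity and the interior estimates for $\LL$,
$$|V-\xi\cdot x-\beta^{p-1}sx_N|+|W-\beta\,\xi\cdot x-sx_N|\le C|x|^2\quad\text{in }B_{1/2}.$$
Here $C$ is universal, because $|S|,|T|\le2$.

Let $b':=b+\e s$ if $\beta>0$, and let $b'$ be as in Step 1 if $\beta=0$. Let $P'\in\PP_\lambda$ have negative slope $b'$, positive slope $a'$ and direction $\nu'$, where
$$a':=(1-b^p+b'^{\,p})^{1/p}=1+\e\beta^{p-1}s+o(\e),\qquad\nu':=\frac{e_N+\e\xi}{|e_N+\e\xi|}=e_N+\e\xi+O(\e^2).$$
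Then
$$a'\,x\cdot\nu'=x_N+\e(\xi\cdot x+\beta^{p-1}sx_N)+o(\e),\qquad b'\,x\cdot\nu'=b'x_N+\e\beta\,\xi\cdot x+o(\e).$$
Compare the positive parts of $u$ and $P'$ by \eqref{pos}, and the negative parts by \eqref{neg} or \eqref{neg0}. This gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flat}]
Assume $a=r=1$ and $\nu=e_N$. Put $\e:=2(K+1)\bar\e$ and $r_j:=\rho^j/2$, and let $z\in\Gamma\cap B_{1/2}$. We construct $P_j\in\PP_\lambda$ with
$$|u(z+\cdot)-P_j|\le2^{-j}\e r_j\quad\text{in }B_{r_j}.$$
We can take $P_0=P$, because $|z_N|\le K\bar\e$ by Lemma \ref{lem:slab}. By homogeneity, two consecutive inequalities imply $\|P_{j+1}-P_j\|_{L^\infty(B_1)}\le2^{1-j}\e/\rho$. If $\e\le\min\{\rho/8,\e_0/2\}$, the positive slopes $\sup_{B_1}P_j$ therefore remain at least $1/2$, and Proposition \ref{prop:imp} applies at every step.

The $P_j$ converge to some $P_z\in\PP_\lambda$, with positive slope in $[1/2,3/2]$ and direction $\nu_z$ satisfying $|\nu_z-e_N|\le C\e$. Defining $\alpha$ by $\rho^\alpha=1/2$, we obtain
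\begin{equation}\label{exp}
|u(z+\cdot)-P_z|\le C\e t^{1+\alpha}\quad\text{in }B_t,\qquad0<t\le1/2.
\end{equation}
The choice $z=0$ gives $|u(x)|\le C|x|$.

For $x,z\in\Gamma\cap B_{1/12}$, \eqref{exp} with $t=3|x-z|$ and Lemma \ref{lem:slab} give
\begin{equation}\label{tang}
|(x-z)\cdot\nu_z|\le C\e|x-z|^{1+\alpha}.
\end{equation}
If $\bar\e$ is small, this implies $|x_N-z_N|\le|x'-z'|$. By Lemma \ref{lem:slab}, every vertical line with $|x'|<1/15$ meets $\Gamma\cap B_{1/12}$. So over $\{|x'|<1/15\}$ this set is the graph of a function $f$. By \eqref{tang}, for each $z'$ the function $f$ differs from an affine function by at most $C|x'-z'|^{1+\alpha}$. Hence $f$ is $C^{1,\alpha}$ on $\{|x'|\le1/20\}$.
\end{proof}

\section{Linear growth and slab flatness: Proof of Theorem A}\label{sec:A}

\subsection{Linear growth}

\begin{prop}\label{prop:growth}
If $u\in\M_\lambda(B_R)$ is bounded and $0\in\Gamma$, then
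$$|u(x)|\le C\Big(R^{-1}\sup_{B_R}|u|+\lambda^{1/p}\Big)|x|\quad\text{in }B_R.$$
\end{prop}

\begin{proof}
By \eqref{C1g} there is a universal $\tau\in(0,1/2)$ such that $|g-\na g(0)\cdot x|\le\bar\e\tau/4$ in $B_\tau$ for every $p$-harmonic $g$ in $B_1$ with $|g|\le1$ and $g(0)=0$. We claim that there is a universal $\lambda_0>0$ such that, if
\begin{equation}\label{norm}
u\in\M_\lambda(B_1),\qquad\lambda\le\lambda_0,\qquad|u|\le1,\qquad0\in\Gamma,
\end{equation}
then either $|u|\le\tau$ in $B_\tau$, or $u$ is $\bar\e$-close in $B_\tau$ to some $P\in\PP_\lambda$.

Indeed, suppose that $u_k$ are counterexamples with $\lambda_k\to0$. By Lemma \ref{lem:cpt}, a subsequence converges to a function $g$ as above. Put $\xi:=\na g(0)$. If $|\xi|\le1/2$, the first alternative holds for large $k$. If $|\xi|>1/2$, the second holds for large $k$, with $\nu=\xi/|\xi|$, $b=|\xi|$ and $a=(|\xi|^p+\lambda_k)^{1/p}$. This proves the claim.

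By scaling, it suffices to prove $|u(x)|\le C|x|$ under \eqref{norm}. In the second alternative $a\le2/\tau$, and Theorem \ref{th:flat} gives this bound. In the first alternative $|u(x)|\le|x|/\tau$ outside $B_\tau$, and $u(\tau x)/\tau$ again satisfies \eqref{norm}. The desired bound is invariant under this rescaling, so it follows by iteration, whether or not the second alternative ever occurs.
\end{proof}

\subsection{From slabs to two-plane solutions}

\begin{prop}\label{prop:slab}
Given $\lambda,L>0$, there is $h_*=h_*(N,p,\lambda,L)>0$ such that every $u\in\KK(\lambda,L)$ with $\Gamma(u)\subset\{|x_N|\le h_*\}$ is $\bar\e$-close to some $P\in\PP_\lambda$ in some ball $B_r$, $r\le1$.
\end{prop}

\begin{proof}
Suppose that $u_k$ are counterexamples with $h_*=1/k$. By \eqref{Kcpt} we may assume that $u_k\to u\in\KK(\lambda,L)$. In each of the two sets $B_1\cap\{\pm x_N>1/k\}$, the function $u_k$ is $p$-harmonic and has one sign. Hence in each open half-ball $u$ is $p$-harmonic, and it is either positive or nonpositive by the strong maximum principle. By Lemma \ref{lem:basic} both possibilities occur. After a reflection, $u>0$ above $\Pi$ and $u\le0$ below $\Pi$, so $u=0$ on $\Pi$.

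Odd reflection of each half and \eqref{C1g} give
$$u=P+o(|x|),\qquad P=ax_N^+-bx_N^-,\qquad a,b\ge0.$$
Since $P$ is the uniform limit in $B_1$ of $u(rx)/r$ as $r\to0$, \eqref{Kcpt} shows that $P\in\M_\lambda(B_1)$ and $0\in\Gamma(P)$. Thus $a>0$. For $\eta\in C_c^\infty(B_1)$, the first variation of $J_\lambda$ at $P$ under the deformation $x\mapsto x+t\eta(x)e_N$ is
$$(p-1)\int_{B_1}\big(\lambda\X{P>0}-|\na P|^p\big)\partial_N\eta=(p-1)(a^p-b^p-\lambda)\int_\Pi\eta.$$
It vanishes, so $P\in\PP_\lambda$. Fix $r<1$ with $|u-P|\le\bar\e ar/2$ in $B_r$. Then $u_k$ is $\bar\e$-close to $P$ in $B_r$ for large $k$, a contradiction.
\end{proof}

\subsection{Proof of Theorem A}
Let $\lambda=\Lambda/(p-1)$. Proposition \ref{prop:growth} in $B_d(x_0)$ gives (i), with
\begin{equation}\label{L}
L:=C\Big(d^{-1}\sup_\Omega|u|+\lambda^{1/p}\Big).
\end{equation}
Consequently
\begin{equation}\label{resc}
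u(x_0+s\,\cdot)/s\in\KK(\lambda,L)\qquad\text{for }x_0\in\Gamma\cap D,\quad0<s\le d.
\end{equation}
Let $h_0:=h_*\min\{1,d\}$, and suppose that $h(x_0,r)<h_0r$ with $r\le1$. For $s:=\min\{r,d\}$ we have $h(x_0,s)\le h(x_0,r)<h_*s$. After a rotation, Proposition \ref{prop:slab} applies to the function in \eqref{resc}, and Theorem \ref{th:flat} gives (ii).\qed

\section{Partial Regularity: Proof of Theorem B}\label{sec:B}

For every $w\in\M_\lambda$, the distribution $\Delta_pw^+$ is a nonnegative Radon measure. To see this, test the equation in $\{w>0\}$ with $\eta\min\{(w-t)^+/t,1\}$, where $0\le\eta\in C_c^\infty$, and let $t\downarrow0$.

Fix $\eta\in C_c^\infty(B_1;[0,1])$ equal to $1$ near $0$. The three quantities
$$\int\eta\X{w>0},\qquad\int\eta\X{w\le0},\qquad\int\eta\,d(\Delta_pw^+)=-\int_{\{w>0\}}|\na w|^{p-2}\na w\cdot\na\eta$$
are continuous on $\KK(\lambda,L)$ for the convergence of Lemma \ref{lem:cpt}. The first two are positive by Lemma \ref{lem:basic}. So is the third, since otherwise $w^+$ would be $p$-harmonic near $0$ and would vanish there by the strong maximum principle. By \eqref{Kcpt} they have a common lower bound $c=c(N,p,\lambda,L)>0$. With $\mu:=\Delta_pu^+$, \eqref{resc} now gives
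\begin{equation}\label{dens}
|B_r(z)\cap\{u>0\}|\ge cr^N,\qquad|B_r(z)\cap\{u\le0\}|\ge cr^N,\qquad\mu(B_r(z))\ge cr^{N-1}
\end{equation}
for $z\in\Gamma\cap D$ and $r\le d$.

For $r\le d/2$, take a maximal disjoint family of balls of radius $r$ centered on $\Gamma\cap D$. By the third inequality it has $O(r^{1-N})$ members, and the doubled balls cover $\Gamma\cap D$. Hence $\HH(\Gamma\cap D)<\infty$.

Since $D$ is arbitrary, $E:=\{u>0\}$ has a boundary of locally finite $\HH$ measure, and so it has locally finite perimeter in $\Omega$ \cite[4.5.11]{F}. By Federer's theorem \cite[Theorem 3.61]{AFP}, $E$ has density $0$ or $1$ at $\HH$-almost every point outside $\partial_{\rm red}E$. The first two inequalities in \eqref{dens} exclude these densities on $\Gamma\cap D$. This proves the second assertion.

Finally, let $z\in\partial_{\rm red}E\cap D$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, $(E-z)/r$ converges in $L^1_{\rm loc}$ to a half-space $\{x\cdot\nu>0\}$ as $r\to0$. Fix $t\in(0,1)$. If $y\in\Gamma\cap B_r(z)$ and $|(y-z)\cdot\nu|\ge tr$, then one of the two phases has measure $o(r^N)$ in $B_{tr}(y)$. For small $r$ this contradicts \eqref{dens}. Hence $h(z,r)=o(r)$ and $z\notin\mathscr N$, which proves the third assertion.\qed

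\section{Proof of Theorem C}\label{sec:C}

Let $x\in\Omega\setminus\Gamma$ satisfy $\dist(x,\partial\Omega)\ge d/2$, and let $r:=\min\{\dist(x,\Gamma),d/8\}$. Then $u$ is $p$-harmonic in $B_r(x)$, and $|u|\le CLr$ there. If $r=d/8$, this bound follows from \eqref{L}. Otherwise it follows from Proposition \ref{prop:growth} in $B_{d/4}(z)$, where $z\in\Gamma$ and $|z-x|=r$. By \eqref{C1g}, $|\na u(x)|\le CL$.

Since $\na u=0$ a.e.\ on $\Gamma\subset\{u=0\}$, the function $u$ is $CL$-Lipschitz in $B_{d/2}(y)$ for every $y\in D$. This proves the theorem when $|x-y|<d/2$. When $|x-y|\ge d/2$, we have $|u(x)-u(y)|\le2\sup_\Omega|u|\le CL|x-y|$.\qed

\appendix
\section{Subtracting an affine function}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:aff}]
We separate bounded slopes from large ones, a familiar device; see for instance \cite{IS}. Constants may depend on $N,p,r,R$. Put $w:=g-\ell$, $m:=|\na\ell|$ and $s:=(r+R)/2$. We may assume that $\ell(0)=0$ and $\|w\|_{L^\infty(B_R)}=1$. By \eqref{C1g},
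\begin{equation}\label{rough}
\|w\|_{C^{1,\gamma}(B_s)}\le C(1+m).
\end{equation}
Interpolating with $|w|\le1$, we find $m_0\ge1$ such that $|\na w|\le m/2$ in $B_s$ whenever $m\ge m_0$. If $m<m_0$, \eqref{rough} is the desired estimate.

If $m\ge m_0$, let $F(\xi):=|\xi|^{p-2}\xi$. Then $\operatorname{div}(A\na w)=0$ in $B_s$, where
$$A:=\int_0^1DF\Big(\frac{\na\ell+t\na w}{m}\Big)\,dt.$$
The argument of $DF$ has length between $1/2$ and $3/2$, and it is bounded in $C^\gamma$ by \eqref{rough}. So $A$ is uniformly elliptic and bounded in $C^\gamma(B_s)$, independently of $m$. The interior Schauder estimate \cite[Theorem 8.32]{GT} gives $\|w\|_{C^{1,\gamma}(B_r)}\le C\|w\|_{L^\infty(B_s)}\le C$.
\end{proof}

\end{document}
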